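# Sharp approximation bounds for adding seats in stable matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Csáji asked for the fewest seats that must be added to schools so that a stable matching assigns every student. They ruled out constant-factor approximation. We determine the exact approximation threshold when every school lists at most Δ students: it is Δ−1 for every Δ ≥ 3, unless P = NP. If s students are initially unmatched, we show that the known O(s)-approximation is optimal up to a polylogarithmic factor, assuming the randomized Exponential Time Hypothesis. For n students, we raise the NP-hardness factor from logarithmic to $2^{(\log n)^{1-\varepsilon}}$. We also settle the parameterized complexity in the number of schools.

## 1. Introduction

An instance has $n$ students and $m$ schools. Each has a nonempty strict preference list, and acceptability is mutual. School $w$ has capacity $q_w\ge1$. A matching assigns each student to at most one acceptable school, within the capacities. Being unmatched is a student's worst outcome.

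An acceptable pair $(u,w)$ *blocks* a matching if $u$ prefers $w$ to her assignment, and $w$ has a free seat or prefers $u$ to one of its students. A matching is *stable* if no pair blocks it, and *perfect* if every student is assigned.

A vector $r\in\mathbb Z_{\ge0}^m$ is *feasible* if the capacities $q+r$ admit a perfect stable matching. The problem **MinSumSP** asks for a feasible vector of minimum cost $\sum_w r_w$. We write OPT for this minimum. In **MinSumSSP**, "perfect" is replaced by *student-popular*: no other matching makes more students better off than it makes worse off.

Throughout, $\Delta$ is the length of the longest school list, and $s$ is the number of students left unmatched by a stable matching for $q$.

### Previous results

Chen and Csáji [1] introduced both problems and proved the following.

- MinSumSP is polynomial-time solvable for $\Delta\le2$ and NP-hard for $\Delta=3$.
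- Neither problem has a constant-factor approximation unless P = NP. Their reductions start from Set Cover, and the one for MinSumSP in fact gives a factor $\Omega(\log n)$.
- MinSumSP has a polynomial-time $\lceil s/c\rceil$-approximation for every constant $c$.

They also asked for the parameterized complexity with respect to $m$.

Balasundaram, Limaye, Nasre and Raja [2] later gave $\Delta$- and $m$-approximations in a more general model with seat prices. Their new lower bounds concern a variant with zero initial capacities and two different prices. Other objectives for capacity expansion are studied in [3, 4]. I know of no earlier superlogarithmic lower bound for MinSumSP, and none that approaches the upper bounds in $\Delta$ or $s$.

### New results

**Theorem 1 (exact threshold in Δ).** Fix $\Delta\ge3$. MinSumSP has a polynomial-time $(\Delta-1)$-approximation. For every $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish
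$$\mathrm{OPT}\le(1+\varepsilon)s\qquad\text{from}\qquad \mathrm{OPT}\ge(\Delta-1-\varepsilon)s .$$
Hence no constant ratio below $\Delta-1$ is achievable unless P = NP. This holds even if all capacities are 1, all lists have bounded length, and every initially matched student lists at most three schools.

**Theorem 2 (near-optimal bound in s).**

(a) Under randomized ETH, there is a constant $c$ such that MinSumSP has no polynomial-time $O(s/\log^c s)$-approximation.

(b) Under randomized Gap-ETH, it has no $o(s/\log^2 s)$-approximation in time $f(s)(n+m)^{O(1)}$, for any function $f$.

**Theorem 3 (bound in n).** For every $\varepsilon\in(0,1)$, MinSumSP and MinSumSSP are NP-hard to approximate within $2^{(\log n)^{1-\varepsilon}}$.

Theorems 2 and 3 hold even with unit capacities and *master lists*, meaning that all lists on each side follow one common order.

**Theorem 4 (few schools).** MinSumSP is W[1]-hard with parameter $m$, and under ETH it cannot be solved in time $f(m)n^{o(m)}$. However, it has a $(1+\varepsilon)$-approximation in time $(e(2+1/\varepsilon))^m(n+m)^{O(1)}$.

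The main new ingredients are the ring construction of Section 3 and the sampling lemma of Section 5.

The dependence on $n$ is not settled here. Giving everyone her first choice costs at most $n$, and $\mathrm{OPT}\ge s$ by Lemma 5 below. Together with [1], this gives ratio $\min(s,n/s)\le\sqrt n$, which leaves a gap above Theorem 3.

## 2. Preliminaries

We use two classical facts [5]; for the second, see also [1, Lemma 2].

- All stable matchings of an instance match the same students.
- Raising capacities makes no student worse off in the student-optimal stable matching.

Thus feasibility can be tested in polynomial time, and it is preserved when $r$ is increased.

**Lemma 5.** We have $\mathrm{OPT}\ge s$, and a feasible vector of cost at most $(\Delta-1)s$ can be found in polynomial time.

*Proof.* Let $r$ be feasible, and let $\mu_0,\mu_1$ be the student-optimal stable matchings for $q$ and $q+r$. If $w$ has a free seat in $\mu_0$, then $\mu_1(w)\subseteq\mu_0(w)$, since a newcomer to $w$ would block $\mu_0$ with $w$. Otherwise $|\mu_1(w)|\le|\mu_0(w)|+r_w$. Summing over the schools gives $n\le n-s+\sum_w r_w$.

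For the algorithm, choose any acceptable school for each unmatched student, and raise its capacity to $\Delta$ if it is smaller. This costs at most $(\Delta-1)s$. Each of these students is now matched, since her chosen school cannot be full without her. All other students remain matched. ∎

### Choice systems

A *choice system* consists of a finite set $\Omega$ and families $\mathcal F_1,\dots,\mathcal F_s$ of subsets of $\Omega$. A set $X\subseteq\Omega$ *serves* $i$ if $S\subseteq X$ for some $S\in\mathcal F_i$. Let $\mathrm{un}(X)$ be the number of indices that $X$ does not serve, and put
$$\tau=\min\{|X|:\mathrm{un}(X)=0\}.$$
If some family is empty, then $\tau=\infty$. An *option* is a pair $o=(i,S)$ with $S\in\mathcal F_i$.

Computing $\tau$ is the depth-three Minimum Monotone Satisfying Assignment problem; see [6, 7, 8].

A CSP of arity $k$ has constraints on at most $k$ variables each, given by their tables of satisfying assignments. Its *value* is the largest fraction of constraints that one assignment satisfies. We use two PCP theorems. Each is a polynomial-time reduction from 3SAT instances of size $\nu$ to CSPs, giving value 1 for satisfiable formulas and value at most $\delta$ otherwise.

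- **(P1)** [9] Any constant $\delta>0$ is achievable with $k=2$ and an alphabet of constant size.
- **(P2)** [10] For any constant $\varepsilon\in(0,1)$, the value $\delta=2^{-(\log\nu)^{1-\varepsilon}}$ is achievable with constant $k$ and an alphabet of size $\mathrm{poly}(1/\delta)$.

We may assume that every constraint involves a variable and has a satisfying assignment. The next lemma is a weighted form of a standard list-decoding argument (compare [6]).

**Lemma 6.** Let $D\ge1$ be an integer, $\eta\in(0,1]$ and $K=\lceil k/\eta\rceil$. From a CSP of arity $k$ with $M$ constraints, one can construct a choice system with $s=KM$ nonempty families of nonempty sets such that:

1. If the value is 1, then $\tau\le\eta s$.
2. If the value is less than $\frac\eta2\left(\frac{\eta}{2DK}\right)^k$, then every $X$ with $|X|\le Ds$ serves fewer than $\eta s$ indices.

The running time is polynomial in $K$ and the input size. Each family is no larger than a constraint table.

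*Proof.* Let $\deg x\ge 1$ be the number of constraints containing the variable $x$. The elements of $\Omega$ are the triples $(x,a,j)$, where $a$ is a label and $1\le j\le\deg x$. Each constraint gives $K$ identical families. For each satisfying assignment $\phi$ of the constraint, these families contain the set of all $(x,\phi(x),j)$ with $x$ in the constraint.

An assignment satisfying all constraints gives a set that serves every index. Its size is $\sum_x\deg x\le kM\le\eta s$. This proves (1).

For (2), suppose that $|X|\le DKM$ and that $X$ serves at least $\eta s$ indices. Then it serves the families of at least $\eta M$ constraints. Let $L_x$ be the set of labels $a$ such that all triples $(x,a,j)$ lie in $X$. Then
$$\sum_{\text{constraints }c}\ \sum_{x\in c}|L_x|=\sum_x|L_x|\deg x\le DKM .$$
So at least $\eta M/2$ served constraints have $\sum_{x\in c}|L_x|\le 2DK/\eta$.

Label each $x$ independently and uniformly from $L_x$, or arbitrarily if $L_x$ is empty. Each of these constraints is satisfied with probability at least $(\eta/(2DK))^k$. This contradicts the bound on the value. ∎

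## 3. The exact threshold

We place $D=\Delta-2$ competitors ahead of each unmatched student at each of her schools. Every competitor belongs to a ring of students who can trade seats at no cost, as in a rotation [11]. The trade is possible only if certain guards have been moved away. Rings can be long while all lists stay short, and one added seat can move many guards.

**Lemma 7.** Given $D\ge1$ and a choice system with $s$ nonempty families of nonempty sets, one can construct a MinSumSP instance with $s$ initially unmatched students and
$$s+\min_{X\subseteq\Omega}\max\{|X|,\ D\cdot \mathrm{un}(X)\}\ \le\ \mathrm{OPT}\ \le\ s+\tau .$$
All capacities are 1, and school lists have length at most $D+2$. Initially matched students list at most three schools, and the $i$-th unmatched student lists $|\mathcal F_i|$ schools. The running time is polynomial in $D$ and the input size.

*Proof.* **Construction.** There are students $u_1,\dots,u_s$. All other students are called *residents*. Each resident $x$ has her own school $h(x)$, her *home*, which ranks her first and which she ranks last. There are no other schools.

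For each option $o=(i,S)$, create a resident $d_o$ and put $w_o=h(d_o)$. Write $S=\{e_1,\dots,e_\ell\}$, and create $D$ disjoint *rings* for $o$. Each ring has residents $c_0,\dots,c_\ell$, with the convention $c_{\ell+1}=c_0$. Their homes are the *schools of the ring*. Each ring also has its own residents $p_1,\dots,p_\ell$, called *guards*. Guard $p_t$ has *type* $e_t$.

For each $e\in\Omega$, list all guards of type $e$, over all rings, as $x_1,\dots,x_a$. Add a new resident $x_0$. We call $x_0,\dots,x_a$ the *chain* of $e$.

The lists are as follows.

| School | List, best first |
|---|---|
| $w_o$, where $o=(i,S)$ | $d_o$, the $D$ students $c_0$ of the rings of $o$, $u_i$ |
| $h(c_0)$ | $c_0,\ c_1$ |
| $h(c_t)$, $1\le t\le\ell$ | $c_t,\ p_t,\ c_{t+1}$ |
| $h(x_j)$, $0\le j<a$ | $x_j,\ x_{j+1}$ |
| $h(x_a)$ | $x_a$ |

| Student | List, best first |
|---|---|
| $u_i$ | the schools $w_{(i,S)}$ for $S\in\mathcal F_i$, in any order |
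| $d_o$ and $x_0$ | her home only |
| $c_0$ in a ring of $o$ | $h(c_\ell),\ w_o,\ h(c_0)$ |
| $c_t$, $1\le t\le\ell$ | $h(c_{t-1}),\ h(c_t)$ |
| guard $p_t$, who is $x_j$ in her chain | $h(x_{j-1}),\ h(c_t),\ h(x_j)$ |

Assigning every resident to her home is stable, since every school is then full with its first choice. So exactly $u_1,\dots,u_s$ are initially unmatched. The bounds on the list lengths are immediate.

**Upper bound.** Let $X$ serve every index, with $|X|=\tau$. For each $i$, choose an option $o_i=(i,S_i)$ with $S_i\subseteq X$. Starting with all residents at home, make three changes.

1. For each $e\in X$, add a seat to the school $h(x_0)$ of its chain, and move every $x_j$ with $j\ge1$ to $h(x_{j-1})$.
2. In each ring of a chosen option, move $c_{t+1}$ to $h(c_t)$ for $0\le t\le\ell$.
3. Add a seat to each $w_{o_i}$ and assign $u_i$ to it.

The result is a perfect matching using $s+\tau$ added seats.

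Consider a home in the chain of some $e\in X$, a school of a ring of a chosen option, or a school $w_{o_i}$. Everyone on its list is assigned to it or has her first choice. For guards this uses $S_i\subseteq X$. Every other school is full with its first choice. Hence no pair blocks.

**Lower bound.** Let $\mu$ be a perfect stable matching for $q+r$, and let $E$ be the number of schools that are empty in $\mu$. Since $n=m+s$,
$$\sum_w r_w\ \ge\sum_{w:\ \mu(w)\ne\emptyset}(|\mu(w)|-1)=n-(m-E)=s+E. \tag{1}$$
Call a resident *away* if she is not at her home. Let $X$ be the set of elements whose chain contains a resident who is away.

*Chains.* Suppose that $x_j$ is away and $j<a$. Then $x_{j+1}$ is at $h(x_j)$, since otherwise that school would be empty and would block with her. By induction, all later members of the chain are away and at their first choices.

Consequently, for each $e\in X$, the last home $h(x_a)$ is empty, and at most one member of the chain attends a ring school. So at most $|X|$ guards attend ring schools. If $E'$ is the number of empty ring schools, we also get
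$$E\ge|X|+E'. \tag{2}$$

*Rings.* Suppose that $X$ does not serve $i$, and let $\mu(u_i)=w_o$ with $o=(i,S)$. We claim that every ring of $o$ has a school that is empty or holds a guard.

Suppose that some ring of $o$ has no such school. Its student $c_0$ is away, because she prefers $w_o$ to her home and $w_o$ prefers her to $u_i$. Whenever $c_t$ is away, the school $h(c_t)$ is nonempty and holds neither $c_t$ nor a guard. It therefore holds $c_{t+1}$, who is then away too. By induction, $h(c_t)$ holds $c_{t+1}$ for all $0\le t\le\ell$.

For $t\ge1$, the school $h(c_t)$ prefers $p_t$ to $c_{t+1}$, and $p_t$ prefers it to her home. By stability $p_t$ is away, so $e_t\in X$. Thus $S\subseteq X$, a contradiction. This proves the claim.

Different rings have disjoint sets of schools. The claim therefore gives
$$D\cdot\mathrm{un}(X)\le E'+|X|.$$
By (2), $E\ge\max\{|X|,D\cdot\mathrm{un}(X)\}$. Now (1) finishes the proof. ∎

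**Proof of Theorem 1.** Lemma 5 gives the algorithm. For hardness, put $D=\Delta-2$ and $\eta=\varepsilon/D$. Apply (P1) with $\delta$ below the threshold in Lemma 6(2), and then apply Lemmas 6 and 7. The alphabet has constant size, so all lists have bounded length.

If the formula is satisfiable, then $\mathrm{OPT}\le s+\eta s\le(1+\varepsilon)s$. Otherwise, every $X$ has $|X|>Ds$ or $\mathrm{un}(X)>(1-\eta)s$. Hence
$$\mathrm{OPT}\ge s+D(1-\eta)s=(\Delta-1-\varepsilon)s. \qquad ∎$$

## 4. An exact encoding with master lists

When school lists may be long, a simpler construction suffices. It generalizes the Set Cover and Clique reductions of [1]. The popularity gadget is also adapted from [1].

**Lemma 8.** Given an integer $L\ge1$ and a choice system with $s$ nonempty families, one can construct a MinSumSP instance with $s$ initially unmatched students and optimum $s+L\tau$. One can also construct a MinSumSSP instance with optimum $s+L\tau$. Both have unit capacities and master lists. The running time is polynomial in $L$ and the input size.

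*Proof.* Create the following students and schools.

- For each $e\in\Omega$, create $L$ *element students*, each with a private school that she ranks last.
- For each index $i$, create a student $u_i$.
- For each option $o=(i,S)$, create a student $d_o$ and an *option school* $w_o$. This school lists $d_o$, then all element students of elements of $S$, then $u_i$.

Students rank their acceptable option schools in one common order, and schools rank element students in one common order. This gives master lists. Filling each school with its first choice is stable and leaves exactly the $u_i$ unmatched.

In any stable matching for increased capacities, $d_o$ attends $w_o$. Suppose that every $u_i$ attends an option school $w_{(i,S_i)}$. By stability, all element students of $\bigcup_iS_i$ attend option schools too. So at least $s+L|\bigcup_iS_i|\ge s+L\tau$ seats were added.

Conversely, choose one option for each index so that the union of their sets has size $\tau$. Assign each $d_o$ to $w_o$ and each $u_i$ to her chosen school. Assign each element student to her favourite chosen school if she lists one, and to her private school otherwise. This needs $s+L\tau$ added seats. The only schools that a student can prefer to her assignment are unchosen option schools, and these are full with their first choices. The matching is therefore stable.

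For MinSumSSP, add a school $z_i$ at the end of each $u_i$'s list. It lists $u_i$ first, followed by $s+L|\Omega|$ new students who accept only $z_i$.

Extend the matching above by assigning the first new student to each $z_i$. It remains stable. Every school that some student prefers to her assignment has one seat, held by a student who accepts no other school. In any other matching, each student who gains therefore displaces a distinct student who loses. So the matching is student-popular.

Finally, consider any stable and student-popular matching for increased capacities. Each $u_i$ is matched, since $z_i$ ranks her first. If all $u_i$ attend option schools, the lower bound above applies.

Otherwise some $u_i$ attends $z_i$. Suppose that one of the new students of $z_i$ is unmatched. She could take $u_i$'s seat while $u_i$ takes the seat of some $d_{(i,S)}$. Two students would gain and one would lose, contradicting popularity. So all new students of $z_i$ attend it, which costs at least $s+L|\Omega|\ge s+L\tau$. ∎

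**Proof of Theorem 3.** Use (P2) with $\delta=2^{-(\log\nu)^{1-\varepsilon/2}}$. Apply Lemma 6 with
$$\eta=1,\qquad D=\left\lfloor (3\delta)^{-1/k}/(2k)\right\rfloor .$$
For large $\nu$ we have $D\ge1$ and $\delta<\frac12(2Dk)^{-k}$. Thus $\tau\le s$ for satisfiable formulas and $\tau>Ds$ otherwise.

Lemma 8 with $L=1$ gives a gap of at least $D/2$ for both problems. Since $k$ is constant and $n\le\nu^{O(1)}$, this exceeds $2^{(\log n)^{1-\varepsilon}}$ for large $\nu$. ∎

## 5. Few unmatched students

For Theorem 2 we need choice systems whose gap is almost as large as their number of families.

Fix constants $\sigma,d\ge2$ and $\gamma\in(0,1)$. A *game* is a bipartite graph with $M$ edges, maximum degree at most $d$ and no isolated vertices. Vertices take labels in $\{1,\dots,\sigma\}$, and each edge constrains the labels of its two endpoints. A *yes-game* has a labelling that satisfies every edge. In a *no-game*, every labelling violates at least $\gamma M$ edges.

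Randomized ETH states that, for some $\kappa>0$, no bounded-error algorithm decides 3SAT with $\nu$ clauses in time $O(2^{\kappa\nu})$ [12]. Randomized Gap-ETH [13] states the same for distinguishing satisfiable formulas from those in which every assignment violates some fixed positive fraction of the clauses.

Degree reduction [14], followed by the clause–variable construction, turns such gap formulas into games of linear size. For suitable $\sigma,d,\gamma$, this gives two standard facts.

- **(G1)** By the quasi-linear PCP theorem [15], 3SAT reduces in polynomial time to distinguishing yes-games from no-games with $M=O(\nu\log^{c_0}\nu)$, for a constant $c_0$.
- **(G2)** Under randomized Gap-ETH, there is $\kappa'>0$ such that yes-games and no-games cannot be distinguished in randomized time $O(2^{\kappa'M})$.

Each of our families will list the satisfying labellings of a random part of the game, in the spirit of [16]. The analysis uses fingerprints in the style of Kleitman and Winston [17].

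**Lemma 9.** There is an integer $C=C(\sigma,d,\gamma)$ with the following property. Let $s\ge3$, let $\alpha\le1/2$ be a power of $1/2$, and put
$$b=\left\lceil \frac{C\ln^2s}{\alpha}\right\rceil,\qquad g=\frac{\alpha s}{Cb},\qquad B=\frac{3M}{b}.$$
Assume $g\ge1$ and $M\ge Cb^2$. There is a randomized algorithm running in time $2^{O(\alpha M)}(sM)^{O(1)}$ that, with probability at least $0.9$, maps a game to a choice system with $s$ families such that

- $\tau\le B$ for a yes-game, and
- $\tau>gB$ for a no-game.

The implicit constants do not depend on $s$ or $\alpha$.

*Proof.* Put $\beta=\gamma/(6d)$. We take $C$ sufficiently large in terms of $\sigma,d,\gamma$. The assumptions give
$$\alpha B\ge3C\alpha b\ge 3C^2\ln^2s\qquad\text{and}\qquad b\le\alpha M. \tag{3}$$
For $0<\lambda\le1$, the number of subsets of size at most $t$ in a set of size $a$ is at most
$$\lambda^{-t}(1+\lambda)^a\le\lambda^{-t}e^{\lambda a}. \tag{4}$$

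**Blocks.** Partition the left vertices into at most $M/b+1$ *left blocks* of size at most $b$. Say that two right vertices *conflict* if both have a neighbour in the same left block. Each right vertex conflicts with fewer than $d^2b$ others.

Colour the right vertices greedily with $d^2b$ colours so that conflicting vertices get different colours. Split the colour classes into at most $M/b+d^2b$ *right blocks* of size at most $b$. Since $M\ge Cb^2$, there are at most $B$ blocks in total. By construction, distinct neighbours of one left block lie in distinct right blocks.

**The choice system.** Let $\Omega$ consist of all pairs $(P,\phi)$, where $P$ is a block and $\phi$ is a labelling of $P$. Thus $|\Omega|\le B\sigma^b$.

For a set $T$ of blocks, let $\mathcal F(T)$ consist of the sets
$$\{(P,\phi|_P):P\in T\},$$
where $\phi$ ranges over the labellings of $\bigcup T$ that satisfy every edge inside $\bigcup T$. Sample $T_1,\dots,T_s$ independently, each containing every block independently with probability $\alpha$. Put $\mathcal F_i=\mathcal F(T_i)$.

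Abort if some $|T_i|$ exceeds $2\alpha B$. By the Chernoff bound and (3), this has probability at most $se^{-\alpha B/3}\le0.05$. Otherwise each $T_i$ covers at most $6\alpha M$ vertices, which gives the running time.

In a yes-game, restricting a satisfying labelling to each block gives at most $B$ elements that serve every index. From now on consider a no-game.

**Claim.** Fix $X\subseteq\Omega$ with $|X|\le gB$. For one random $T$, the probability that $X$ contains a member of $\mathcal F(T)$ is at most $e^{-\alpha\beta B/2}$.

Call a left element $(P,\phi)$ and a right element $(Q,\psi)$ *compatible* if they satisfy all edges between $P$ and $Q$. For a set $A\subseteq X$ of left elements, make the following definitions.

- For a right block $Q$, let $X_Q(A)$ be the set of elements $(Q,\psi)\in X$ compatible with every member of $A$.
- The block $Q$ is *dead* if $X_Q(A)$ is empty, and *live* otherwise.
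- A vertex in a live block $Q$ has a *plurality label*: its most frequent label in $X_Q(A)$, with ties broken by a fixed rule.
- A left block $P$ is *useful* if every labelling of $P$ violates at least $\beta db$ edges into live blocks when those blocks carry their plurality labels.
- $Z(A)$ is the set of blocks that are dead or useful.

These notions depend only on $X$ and $A$, and not on $T$.

*Step 1: $|Z(A)|\ge\beta B$ for every $A$.*

Give the live blocks their plurality labels. Give each left block that is not useful a labelling that violates fewer than $\beta db$ edges into live blocks. Label the remaining vertices arbitrarily.

At most $db|Z(A)|$ edges touch a block of $Z(A)$, and at most $\beta dbB$ other edges are violated. Hence
$$2\beta dbB=\gamma M\le db|Z(A)|+\beta dbB,$$
as required.

*Step 2: if $X$ contains some $Y\in\mathcal F(T)$, then $T\cap Z(A)=\emptyset$ for some $A$ of size at most*
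$$t=\frac{2\sigma B\ln s}{\beta b}.$$

Start with $A=\emptyset$. While $T$ contains a useful block $P$, add to $A$ the element of $Y$ on $P$. To bound the number of steps, consider the nonnegative potential
$$\Phi(A)=\sum_{Q\text{ live}}\bigl(1+\ln|X_Q(A)|\bigr).$$
Since $1+\ln x\le\ln s+x/s$ and $|X|\le gB\le sB$, we have $\Phi(\emptyset)\le B\ln s+B\le2B\ln s$.

In each step, the added element violates at least $\beta db$ edges against the current plurality labels. These edges have at least $\beta b$ distinct right endpoints, which lie in distinct live blocks. In each such block $Q$, all elements that give the endpoint its plurality label leave $X_Q(A)$. They form at least a $1/\sigma$ fraction of that set.

So the contribution of $Q$ to $\Phi$ drops by at least $1/\sigma$, and by at least 1 if $Q$ dies. No contribution increases. Each step therefore lowers $\Phi$ by at least $\beta b/\sigma$, and the process stops within $t$ steps.

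At the end, $T$ contains no useful block. It contains no dead block either: for each right block $Q\in T$, the element of $Y$ on $Q$ lies in $X$ and is compatible with all of $A\subseteq Y$. This proves Step 2.

*Step 3: counting.*

Apply (4) with $\lambda=1/s$. The number of sets $A\subseteq X$ of size at most $t$ is at most
$$\exp\left(t\ln s+\frac{gB}{s}\right)\le\exp\left(\frac{\alpha B}{C}\Bigl(\frac{2\sigma}{\beta}+1\Bigr)\right)\le e^{\alpha\beta B/2}.$$
By Step 1, for each fixed $A$, the set $T$ misses $Z(A)$ with probability at most $e^{-\alpha\beta B}$. Step 2 and a union bound prove the claim.

**All sets $X$ at once.** By the claim and independence, a fixed $X$ of size at most $gB$ serves all $s$ indices with probability at most $e^{-\alpha\beta sB/2}$.

Apply (4) with $\lambda=\sigma^{-b}$, and note that $1\le gb=\alpha s/C$. The number of such sets $X$ is at most
$$\exp(gBb\ln\sigma+B)\le\exp\left(\frac{\alpha sB(1+\ln\sigma)}{C}\right)\le e^{\alpha\beta sB/4}.$$
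So $\tau\le gB$ has probability at most $e^{-\alpha\beta sB/4}$, which is at most $0.05$ by (3). Adding the probability of aborting proves the lemma. ∎

**Proof of Theorem 2.** Apply Lemma 9 to a game. If some family is empty, answer "no". Otherwise apply Lemma 8 with $L=s$, so that $\mathrm{OPT}=s(1+\tau)$.

With probability at least $0.9$, a yes-game gives $\mathrm{OPT}\le2sB$ and a no-game gives $\mathrm{OPT}>gsB$. An approximation algorithm with ratio at most $g/2$ distinguishes these cases. Since $b\le2C\ln^2s/\alpha$,
$$\frac g2\ \ge\ \frac{\alpha^2s}{4C^2\ln^2s}. \tag{5}$$
We may assume that $M$ is large, since games of bounded size can be solved directly.

(a) Use (G1). Take $s=M$, and let $\alpha$ be the largest power of $1/2$ not exceeding $(\ln M)^{-c_0-1}$. The assumptions of Lemma 9 hold for large $M$. By (5), $g/2=\Omega(s/\ln^{2c_0+4}s)$. Also $\alpha M=o(\nu)$. A polynomial-time $O(s/\log^{2c_0+5}s)$-approximation would thus decide 3SAT in randomized time $2^{o(\nu)}$.

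(b) Suppose that an algorithm achieves ratio $\rho(s)=o(s/\log^2s)$ in time $f(s)(n+m)^a$. Fix an arbitrarily small $\alpha$. By (5), there is a constant $s$ with $1\le\rho(s)\le g/2$. Then $b$ and $f(s)$ are constants, and Lemma 9 applies for large $M$. We can therefore distinguish yes-games from no-games in randomized time $2^{O(a\alpha M)}M^{O(1)}$. For small enough $\alpha$, this contradicts (G2). ∎

## 6. Few schools

**Proof of Theorem 4.** *Hardness.* We reduce from $k$-Clique, which is W[1]-hard and has no $f(k)N^{o(k)}$-time algorithm on $N$-vertex graphs under ETH [18]. Let the vertex set be $\{1,\dots,N-1\}$.

Introduce $2k$ integer variables $y_i^+,y_i^-\in\{0,\dots,N\}$ and the following clauses.

1. The unit clauses $y_i^+\ge1$ and $y_i^-\ge1$, for all $i$.
2. $(y_i^+\ge a)\vee(y_i^-\ge N+1-a)$, for all $i$ and $1\le a\le N$.
3. For all $i<j$ and all vertices $a,a'$ that are equal or nonadjacent,
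$$(y_i^+\ge a+1)\vee(y_i^-\ge N-a+1)\vee(y_j^+\ge a'+1)\vee(y_j^-\ge N-a'+1).$$

The clauses in (2) say exactly that $y_i^++y_i^-\ge N$. If the variables sum to at most $kN$, equality holds for every $i$. Then (1) says that each $y_i^+$ is a vertex, and (3) says that $(y_i^+,y_j^+)\ne(a,a')$. So there is a satisfying assignment of sum at most $kN$ exactly when there is a $k$-clique.

For each variable $y$, create a school $w_y$ of capacity 1. It ranks first a student who accepts only $w_y$. It then ranks $N$ *counters* of its own, numbered $1,\dots,N$, in this order. Each counter lists $w_y$ followed by one common school $H$ of capacity $2kN$.

For each clause, create a student who accepts the schools of its variables. If the clause contains $y\ge a$, insert her in the list of $w_y$ after counter $a$ and before any later counter. There are $m=2k+1$ schools. Let $J$ be the number of clauses. We show that OPT equals $J$ plus the least sum of a satisfying assignment.

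Given a perfect stable matching, set $y$ to the number of counters at $w_y$. If a clause student with literal $y\ge a$ attends $w_y$, stability forces counters $1,\dots,a$ to attend it too. So all clauses are satisfied. The original seat of each $w_y$ is taken by its first choice, so at least $J+\sum y$ seats were added.

Conversely, take a satisfying assignment. Assign to $w_y$ its first choice and its first $y$ counters, and assign the other counters to $H$. Assign each clause student to her favourite school among those whose literal in her clause is true. Add exactly the $J+\sum y$ seats needed.

A student who prefers $w_y$ to her assignment is ranked at or below counter $y+1$. That school is full with students ranked above this counter. Nobody prefers $H$ to her assignment. So the matching is stable.

Thus $\mathrm{OPT}\le J+kN$ exactly when there is a $k$-clique, and both lower bounds follow.

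*Approximation scheme.* Return the zero vector if it is feasible. Otherwise, for each $V\in\{1,\dots,n\}$, put $\theta=\varepsilon V/m$. Test every vector of the form $r_w=\lfloor\theta j_w\rfloor$, where the $j_w$ are nonnegative integers with $\sum_wj_w\le m/\varepsilon+m$. Return the cheapest feasible vector found.

For each $V$, the number of tests is at most
$$\binom{\lfloor m/\varepsilon\rfloor+2m}{m}\le(e(2+1/\varepsilon))^m .$$
Let $r^*$ be optimal, and consider $V=\mathrm{OPT}\le n$. The choice $j_w=\lceil r_w^*/\theta\rceil$ is among those tested. It gives $r\ge r^*$, so $r$ is feasible. Its cost is at most $\mathrm{OPT}+m\theta=(1+\varepsilon)\mathrm{OPT}$. ∎
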